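# Norm-stable invariant subspaces for arbitrary finite Fredholm indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a Hilbert space operator whose semi-Fredholm indices are all finite. We prove that every norm-stable invariant subspace of $T$ is, in the Calkin algebra, a norm limit of Riesz spectral subspaces. In particular, it has finite dimension or finite codimension when the essential spectrum is connected. Borichev, Hadwin and Yousefi proved this when the spectrum is also connected and the indices lie in $\{0,1\}$ or in $\{0,-1\}$. We also determine all norm-stable subspaces when $T$ has finite indices, minimal index zero, and finitely many components of essential spectrum.

## 1. Introduction

Hilbert spaces are complex and separable, $\mathcal H$ is infinite-dimensional, and subspaces are closed. The distance between subspaces $M,N$ is $\|P_M-P_N\|$. An invariant subspace $M$ of $T\in B(\mathcal H)$ is *norm-stable* if, whenever $T_n\to T$ in norm, there are $M_n\in\operatorname{Lat}T_n$ with $M_n\to M$. The set $\operatorname{Lat}_{ns}T$ of these subspaces is closed.

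### Previous results

For matrices, $\operatorname{Lat}_{ns}T$ was determined by Bart, Gohberg and Kaashoek [7] and by Campbell and Daughtry [10]. Apostol, Foiaş and Salinas [4] determined it for normal operators. They also showed that it is trivial for biquasitriangular operators with connected spectrum. Conway and Hadwin [11] treated the unilateral shift of finite multiplicity.

Borichev, Hadwin and Yousefi [9] treated unilateral weighted shifts and proved the following theorem. To my knowledge it is the best general result allowing nonzero indices.

> **Theorem ([9]).** Suppose that $\sigma(T)$ and $\sigma_e(T)$ are connected, and that $\operatorname{ind}(T-\lambda)\in\{0,1\}$ whenever $T-\lambda$ is semi-Fredholm. Then every $M\ne\mathcal H$ in $\operatorname{Lat}_{ns}T$ is finite-dimensional, and $\sigma(T|M)$ lies in the closure of $\{\lambda:\operatorname{ind}(T-\lambda)=1\}$. The dual statement holds for indices in $\{0,-1\}$.

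Their proof approximates $T^*$ by operators whose nonzero invariant subspaces all have finite codimension. As they show, such an approximation forces the restriction on the indices.

### New results

Let $\pi$ be the quotient map onto the Calkin algebra. We write $\sigma_l,\sigma_r$ for the left and right spectra, $\sigma_{le},\sigma_{re}$ for their essential versions, and $\sigma_{lre}=\sigma_{le}\cap\sigma_{re}$. The set of isolated points of $\sigma(T)$ outside $\sigma_e(T)$ is $\sigma_0(T)$.

Say that $T$ has **finite indices** if $T-\lambda$ is Fredholm whenever it is semi-Fredholm; equivalently, $\sigma_{lre}(T)=\sigma_e(T)$. The indices may be unbounded and of both signs.

For a relatively clopen set $\sigma\subset\sigma_e(T)$, let $q_\sigma$ be the corresponding Riesz idempotent of $\pi(T)$. Its range projection is $p_\sigma=q_\sigma(q_\sigma+q_\sigma^*-1)^{-1}$.

**Theorem A.** *Let $T$ have finite indices and let $M\in\operatorname{Lat}_{ns}T$. Then $\pi(P_M)$ lies in the norm closure of $\{p_\sigma:\sigma\text{ clopen in }\sigma_e(T)\}$. In particular, if $\sigma_e(T)$ is connected, then $M$ has finite dimension or finite codimension.*

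Call $T$ **regular** (of minimal index zero) if $T-\lambda$ is injective or surjective whenever it is semi-Fredholm. For $M\in\operatorname{Lat}T$, let $T^M$ be the compression of $T$ to $M^\perp$. Call $M$ **separated** if
$$\sigma_l(T|M)\cap\sigma_r(T^M)=\emptyset .$$

**Theorem B.** *Let $T$ be regular with finite indices, and suppose that $\sigma_e(T)$ has finitely many components. Then $\operatorname{Lat}_{ns}T$ is exactly the closure of the set of separated invariant subspaces.*

This applies, for example, to every Toeplitz operator with continuous symbol and to every injective unilateral or bilateral weighted shift.

For arbitrary $T$, put
$$\Omega(T)=\sigma_0(T)\cup\{\lambda\notin\sigma_{lre}(T):0<\operatorname{ind}(T-\lambda)\le\infty\}.$$
Let $\mathcal F(T)$ be the set of finite-dimensional $M\in\operatorname{Lat}T$ with $\sigma(T|M)\subset\Omega(T)$.

**Theorem C.** *Let $T\in B(\mathcal H)$ be arbitrary.*

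1. *Every finite-dimensional norm-stable subspace lies in the closure of $\mathcal F(T)$.*
2. *The converse holds if $\operatorname{codim}\operatorname{ran}(T-\lambda)\le1$ for all $\lambda\in\Omega(T)$, with equality for at most countably many $\lambda$.*

Under the hypotheses of the theorem of [9], both $\sigma_0(T)$ and $\Omega(T^*)$ are empty. Thus Theorems A and C(1) contain that theorem. The next result shows that the hypotheses remaining in the last assertion of Theorem A are sharp.

**Theorem D.** *Let $T$ be regular. Every norm-stable subspace of $T$ has finite dimension or finite codimension if and only if $T$ has finite indices and $\sigma_e(T)$ is connected.*

An operator whose nonzero invariant subspaces all have finite codimension has no eigenvalues, so it is regular. Theorem D shows that its essential spectrum is connected. This answers Question 1 of [9].

As in [9], we approximate $T$ using the similarity orbit theorem. Our approximants may have many invariant subspaces of infinite dimension and codimension. A trace argument shows that each of them obeys a zero–one law along the basis of a shift summand. We then splice copies of a representation of the Calkin image into these shifts, so that the zero–one law determines $\pi(P_M)$ approximately. Quasianalytic shifts are not needed.

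## 2. Tools

Besides standard Fredholm theory, we use the following published results.

**(V)** Voiculescu [15]. Let $\mathcal A\subset B(\mathcal H)$ be a separable unital $C^*$-algebra and $\rho$ a unital representation of $\pi(\mathcal A)$ on a separable space. There are unitaries $U_n$ with $U_n(X\oplus\rho(\pi X))U_n^*\to X$ in norm for all $X\in\mathcal A$.

**(SO)** A case of the similarity orbit theorem ([5]; [3, Chapter 9]). Let $A,B$ be regular with finite indices. Suppose that $\sigma_e(B)$ has no isolated points, that $\sigma_e(A)$ is connected and contains $\sigma_e(B)$, and that $\operatorname{ind}(A-\lambda)=\operatorname{ind}(B-\lambda)$ for $\lambda\notin\sigma_e(A)$. Then $A$ is a norm limit of operators similar to $B$.

**(Ap)** Apostol ([1]; [13, Theorem 3.48]). Given $T$ and $\eta>0$, there is a compact $K$ such that $T+K$ is regular and
$$\|K\|<\eta+\sup_{\lambda\in\sigma_0(T)}\operatorname{dist}(\lambda,\sigma_{lre}(T)).$$
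An empty supremum is $0$.

**(DR)** Davis and Rosenthal [12]. For Hilbert space operators $A,B$ with $\sigma_l(A)\cap\sigma_r(B)=\emptyset$, the map $X\mapsto BX-XA$ is surjective.

**(Tr)** The trace formula for a pair of projections [6]. If $P$ is a projection, $V$ is unitary and $V^*PV-P$ is trace class, then
$$\operatorname{tr}(V^*PV-P)=-\operatorname{ind}(PV|\operatorname{ran}P).$$

Call a representation $\rho$ of a separable unital $C^*$-subalgebra of the Calkin algebra *ample* if it is a countably infinite multiple of a faithful unital representation. In that case $\rho(\pi X)$ has spectrum $\sigma_e(X)$, and has the same left and right essential spectra as $X$.

Say that $M$ is *$(\varepsilon,\delta)$-stable* for $T$ if every $T'$ with $\|T'-T\|<\delta$ has an invariant subspace at distance less than $\varepsilon$ from $M$. Norm-stability means that for every $\varepsilon>0$ there is such a $\delta>0$. It is preserved by similarities and by passing from $(T,M)$ to $(T^*,M^\perp)$.

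A subspace at distance less than $1$ from $M$ is the graph of an operator $X:M\to M^\perp$. The distance equals $\|X\|(1+\|X\|^2)^{-1/2}$, and the orthogonal complement of the graph is the graph of $-X^*$.

**Lemma 1.** *(a) Let $M$ be $(\varepsilon,\delta)$-stable for $T$. Let $\rho$ be a unital representation of a separable unital $C^*$-subalgebra of the Calkin algebra containing $\pi T$ and $\pi P_M$. Then $M\oplus\operatorname{ran}\rho(\pi P_M)$ is $(2\varepsilon,\delta)$-stable for $T\oplus\rho(\pi T)$.*

*(b) Separated subspaces are norm-stable.*

*Proof.* (a) Suppose $\|T'-T\oplus\rho(\pi T)\|<\delta$. With $U_n$ as in (V) and $n$ large,
$$\|U_nT'U_n^*-T\|<\delta,\qquad \|U_n(P_M\oplus\rho(\pi P_M))U_n^*-P_M\|<\varepsilon .$$
Apply the hypothesis to $U_nT'U_n^*$ and conjugate back.

(b) This is the standard Riccati equation argument. Relative to $M\oplus M^\perp$, the graph of $X$ is $T'$-invariant exactly when
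$$F(T',X):=T'_{21}+T'_{22}X-XT'_{11}-XT'_{12}X=0.$$
By (DR), the polynomial map $(T',X)\mapsto(T',F(T',X))$ has surjective derivative at $(T,0)$. By the Lyusternik–Graves open mapping theorem, it sends each neighbourhood of $(T,0)$ onto a neighbourhood of $(T,0)$. Hence $F(T',X)=0$ has a solution as small as we wish when $T'$ is close enough to $T$. ∎

## 3. Two lemmas about shifts

Let $S$ be the unilateral shift on $\ell^2$, with basis $(e_k)_{k\ge0}$. Let $U$ be the bilateral shift on $\ell^2(\mathbb Z)$.

A **model** is a finite direct sum $B=\bigoplus_j\varphi_j(V_j)$ in which:

- $V_j$ is a unilateral shift of finite multiplicity $n_j$, or the adjoint of one;
- $\varphi_j$ is univalent on a neighbourhood of $\overline{\mathbb D}$;
- the curves $\Gamma_j=\varphi_j(\mathbb T)$ are pairwise disjoint. They may be nested.

**Lemma 2 (zero–one law).** *Let $B$ be a model and $P$ a projection such that $(1-P)BP$ is trace class. Suppose $V_j$ is a shift of multiplicity one, with orthonormal basis $(f_n)_{n\ge0}$ satisfying $V_jf_n=f_{n+1}$. Then there is $c\in\{0,1\}$ with $\|(P-c)f_n\|\to0$.*

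*Proof.* For every $j$, realize $V_j$ as the compression of a bilateral shift $U_j$ of multiplicity $n_j$ to the span of half of its basis. The operator $N=\bigoplus_j\varphi_j(U_j)$ is normal, has spectrum $\Gamma=\bigcup_j\Gamma_j$, and compresses to $B$.

The projection onto the space of $B$ commutes with $N$ modulo the trace class. Indeed, on the $j$-th summand its commutator with $U_j^k$ has trace norm at most $kn_j$, and the Taylor coefficients of $\varphi_j$ decay geometrically.

Call a subspace $L$ of the space of $N$ *admissible* if $(1-P_L)NP_L$ is trace class. Thus $\operatorname{ran}P$ is admissible. Write $N_L=P_LN|L$ and $\nu=\sum_jn_j$. Let $u_j$ equal $\varphi_j^{-1}$ near $\Gamma_j$ and $1$ near the other curves. Then $\widehat U_j:=u_j(N)$ equals $U_j$ on the $j$-th summand and the identity elsewhere.

*Step 1. Suppose $L$ is admissible and $N_L-\lambda$ is Fredholm for all $\lambda\notin\Gamma$. Then each commutator $[P_L,\widehat U_j]$ is trace class, and $|\operatorname{ind}(N_L-\lambda)|\le\nu$ for $\lambda\notin\Gamma$.*

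Put $D=(1-P_L)N|L$ and $Y(\lambda)=(1-P_L)(N-\lambda)^{-1}|L$. Then
$$Y(\lambda)(N_L-\lambda)=-(1-P_L)(N-\lambda)^{-1}D,$$
which is a trace-norm continuous function of $\lambda\notin\Gamma$. Fix $\lambda_0\notin\Gamma$ and let $F$ be the finite-rank projection onto $\ker(N_L-\lambda_0)^*$. Near $\lambda_0$, the operator
$$H(\lambda)=(N_L-\lambda)(N_L-\lambda)^*+F$$
is invertible, and $Y(\lambda)H(\lambda)$ is trace-norm continuous. Hence $Y$ is trace-class valued and trace-norm continuous.

By the Cauchy formula, $(1-P_L)g(N)P_L$ is trace class for every $g$ holomorphic near $\Gamma$. Taking $g=u_j$ and $g=1/u_j$ shows that $[P_L,\widehat U_j]$ is trace class.

Let $(f_{l,n})$, $1\le l\le n_j$, $n\in\mathbb Z$, be the basis shifted by $U_j$. The diagonal entries of $\widehat U_j^*P_L\widehat U_j-P_L$ vanish on the other summands and telescope on this basis. So (Tr) gives
$$-\operatorname{ind}(P_L\widehat U_j|L)=\sum_{l=1}^{n_j}\Big(\lim_{n\to+\infty}\|P_Lf_{l,n}\|^2-\lim_{n\to-\infty}\|P_Lf_{l,n}\|^2\Big).\tag{1}$$
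The limits exist because the trace converges absolutely. In particular, this index has modulus at most $n_j$.

The map $g\mapsto P_Lg(N)|L$ is multiplicative modulo compact operators. Near $\Gamma$ we can write
$$z-\lambda=e^{h(z)}\prod_{j\in J}u_j(z),$$
where $h$ is holomorphic and $J$ lists the curves surrounding $\lambda$. The exponential factor contributes index zero, by the homotopy $e^{th}$. Hence $|\operatorname{ind}(N_L-\lambda)|\le\nu$.

*Step 2. Every admissible $L$ satisfies the Fredholm hypothesis of Step 1.*

The trace-class perturbation $N'=N-(1-P_L)NP_L$ leaves $L$ invariant, and $N'|L=N_L$. For $\mu\notin\Gamma$, the operator $N'-\mu$ is Fredholm. Its restriction to any invariant subspace therefore has closed range and finite-dimensional kernel.

Suppose that $\operatorname{ran}(N_L-\lambda)$ has infinite codimension in $L$ for some $\lambda\notin\Gamma$. Choose $k>\nu+\dim\ker(N_L-\lambda)$ and vectors $x_1,\dots,x_k\in L$ independent modulo this range. Let $L_0\subset L$ be the $N'$-invariant subspace they generate. It is admissible, and $N_{L_0}=N'|L_0$.

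For each $\mu\notin\Gamma$,
$$L_0=(N'-\mu)L_0+\operatorname{span}\{x_1,\dots,x_k\},$$
because the right side is closed, invariant, and contains the generators. Thus Step 1 applies to $L_0$. But
$$\operatorname{ind}(N_{L_0}-\lambda)\le\dim\ker(N_L-\lambda)-k<-\nu,$$
a contradiction.

*Step 3.* Apply (1) to $L=\operatorname{ran}P$ and the summand in the statement. Here $n_j=1$ and $P_Lf_n=0$ for $n<0$. Therefore $\lim_{n\to\infty}\|Pf_n\|^2$ is an integer in $[0,1]$, which proves the lemma. ∎

The next lemma uses Berg's gradual exchange technique [8].

**Lemma 3 (splicing).** *For every $\eta>0$ there is an orthonormal basis $(f_n)_{n\ge0}$ of $\ell^2\oplus(\ell^2(\mathbb Z)\otimes\ell^2)$ with the following properties.*

1. *The shift $S'f_n=f_{n+1}$ satisfies $\|S'-S\oplus(U\otimes I)\|<\eta$.*
2. *If $X$ is a bounded operator into a Hilbert space and $\|Xf_n\|\to0$, then $\|X(0\oplus(x\otimes e_k))\|\to0$ as $k\to\infty$, for every $x\in\ell^2(\mathbb Z)$.*

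*Proof.* Round the spectrum of $U$ to the $m$-th roots of unity. This gives a unitary $U'$ with $\|U'-U\|\le2\pi/m$, for which each $m$-th root is an eigenvalue of infinite multiplicity. Hence $\ell^2(\mathbb Z)=\bigoplus_l\mathcal L_l$, where $U'$ cyclically permutes an orthonormal basis of each $m$-dimensional space $\mathcal L_l$.

Enumerate the spaces $\mathcal L_l\otimes e_k$ as $\mathcal Z_0,\mathcal Z_1,\dots$. Let $v_{s,0},\dots,v_{s,m-1}$ be the cyclic basis of $\mathcal Z_s$, and put $v_{s,m}=v_{s,0}$. In the first summand put $u_{s,j}=e_{sm+j}$. The isometry $Y=S\oplus(U'\otimes I)$ sends $u_{s,j}$ to $u_{s,j+1}$ and $v_{s,j}$ to $v_{s,j+1}$.

With $\alpha=\pi/(2m)$, define for $s\ge0$ and $0\le j<m$
$$\begin{aligned}
f_{2sm+j}&=(-1)^s\big(\cos(j\alpha)\,u_{s,j}+\sin(j\alpha)\,v_{s,j}\big),\\
f_{2sm+m+j}&=(-1)^s\big(-\sin(j\alpha)\,u_{s,j}+\cos(j\alpha)\,v_{s,j}\big).
\end{aligned}$$
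These vectors form an orthonormal basis, and both formulas remain valid for $j=m$. Let $\Theta$ rotate each plane $\operatorname{span}\{u_{s,j},v_{s,j}\}$, $0\le j<m$, through the angle $\alpha$. Then $Y\Theta f_n=f_{n+1}$ for all $n$. So $\|S'-Y\|\le\alpha$, and property 1 holds for large $m$.

The space $\mathcal Z_s$ lies in the span of the $2m$ vectors $f_n$ with $2sm\le n<2(s+1)m$. Thus $\|Xf_n\|\to0$ implies $\|X|\mathcal Z_s\|\to0$. This gives property 2 for $x\in\mathcal L_l$, and hence for all $x$ by linearity and density. ∎

## 4. Proof of Theorem A

**Lemma 4.** *Let $T$ have finite indices and let $\delta>0$. There is $T_1$ with finite indices such that $\|T_1-T\|<\delta$ and:*

1. *$\Delta=\sigma_e(T_1)$ contains $\sigma_e(T)$ and has finitely many components $\Delta_1,\dots,\Delta_m$;*
2. *$T_1$ is a limit of operators similar to finite-rank perturbations of a model*
$$B=B_0\oplus\bigoplus_{i=1}^m(a_i+r_iS),\qquad r_i>0,\quad a_i+r_i\overline{\mathbb D}\subset\Delta_i .$$

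*The summand $B_0$ may be absent.*

*Proof.* Put $\Sigma=\sigma_e(T)$. Choose a compact neighbourhood $\Delta$ of $\Sigma$, bounded by finitely many disjoint analytic Jordan curves and contained in $\{z:\operatorname{dist}(z,\Sigma)<\delta/2\}$. Cover $\Delta$ by finitely many discs of radius $\delta/2$ with centres $\lambda_l\in\Sigma$.

Since $\lambda_l\in\sigma_{le}(T)$, there is an orthonormal family $(x_{l,n})_{l,\,n\ge1}$ with $\sum_{l,n}\|(T-\lambda_l)x_{l,n}\|<\infty$. Relative to its closed span,
$$T=\begin{pmatrix}D&*\\0&Y\end{pmatrix}+\text{compact},\qquad Dx_{l,n}=\lambda_lx_{l,n}.$$
Choose a diagonal operator $D_1$ with $\|D_1-D\|\le\delta/2$ and $\sigma_e(D_1)=\Delta$. Put $T_1=T+((D_1-D)\oplus0)$.

If $\lambda\notin\Sigma$, then $Y-\lambda$ is Fredholm. Hence $T_1-\lambda$ is Fredholm for $\lambda\notin\Delta$, and is not semi-Fredholm for $\lambda\in\Delta\setminus\Sigma$. Also $\Sigma\subset\sigma_{le}(D_1)\subset\sigma_{le}(T_1)$.

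If some point of $\Sigma$ were outside $\sigma_{re}(T_1)$, so would be a nearby point $\mu\in\Delta$ different from every $\lambda_l$. By the preceding paragraph, $\mu\in\Sigma$. But $Y-\mu$ would be right Fredholm and $D-\mu$ invertible. Then $T-\mu$ would be right Fredholm, contradicting finite indices. Thus $\sigma_{lre}(T_1)=\sigma_e(T_1)=\Delta$.

Let $q_i$ be the Riesz idempotents of $\pi T_1$ for the components $\Delta_i$. Conjugation by $(\sum q_i^*q_i)^{1/2}$ makes them orthogonal projections. This positive invertible element lifts to an invertible operator, and the projections lift to orthogonal projections with sum $I$. So $T_1$ is similar to a compact perturbation of $\bigoplus_i A_i$, where $A_i$ has finite indices and $\sigma_e(A_i)=\Delta_i$. By (Ap), we may take each $A_i$ regular.

Choose a closed disc $a_i+r_i\overline{\mathbb D}$ in the interior of $\Delta_i$. Each bounded component of $\mathbb C\setminus\Delta_i$ is $\varphi(\mathbb D)$ for some $\varphi$ univalent near $\overline{\mathbb D}$. Attach to this component the operator $\varphi(S^{(n)})$ if the index of $A_i$ there is $-n<0$, and $\varphi(S^{*(n)})$ if it is $n>0$. Here the superscript denotes an $n$-fold direct sum. Let $B_i$ be the direct sum of these operators and $a_i+r_iS$.

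The summands of $B_i$ have disjoint spectra, so $B_i$ is regular. It has finite indices, its essential spectrum is a union of curves in $\Delta_i$, and its index agrees with that of $A_i$ off $\Delta_i$. By (SO), $A_i$ is a limit of operators similar to $B_i$.

All the curves are disjoint, so $B=\bigoplus_{i=1}^m B_i$ is a model of the stated form. Finally, approximate the compact perturbation by finite-rank operators. ∎

**Proof of Theorem A.** Fix $\varepsilon>0$ and choose $\delta$ such that $M$ is $(\varepsilon,\delta)$-stable. Take $T_1$ and $B$ from Lemma 4. Let $\rho$ be an ample representation of $C^*(1,\pi T,\pi T_1,\pi P_M)$, and put
$$R=\rho(\pi T),\qquad G=R\oplus\rho(\pi T_1),\qquad Q=\rho(\pi P_M).$$
Define
$$\widetilde T=T\oplus\big((R\oplus R)\otimes I_{\ell^2}\big),\qquad
\widetilde P=P_M\oplus\big((Q\oplus Q)\otimes I_{\ell^2}\big).$$
By Lemma 1(a), $\operatorname{ran}\widetilde P$ is $(2\varepsilon,\delta)$-stable for $\widetilde T$. Moreover,
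$$\|T_1\oplus(G\otimes I)-\widetilde T\|<\delta.\tag{2}$$

We have $\sigma(G)=\sigma_{lre}(G)=\Delta$. Let $E_i$ be the Riesz idempotent of $G$ for $\Delta_i$. By (SO), $G|\operatorname{ran}E_i$ is a limit of operators similar to $a_i+r_iU$. Hence $G$ is a limit of operators
$$W\Big(\bigoplus_i(a_i+r_iU)\Big)W^{-1},$$
where the invertible operator $W$ maps the $i$-th copy of $\ell^2(\mathbb Z)$ onto $\operatorname{ran}E_i$.

Combine this with Lemma 4 and (2), and regroup the summands. We obtain an invertible $\widetilde W=W_0\oplus(W\otimes I)$ and a finite-rank $F$ such that
$$\widetilde W\Big[\Big(B_0\oplus\bigoplus_i\big(a_i+r_i(S\oplus(U\otimes I))\big)\Big)+F\Big]\widetilde W^{-1}$$
is at distance less than $\delta$ from $\widetilde T$.

With $\widetilde W$ now fixed, replace each $S\oplus(U\otimes I)$ by the shift $S'$ of Lemma 3, taking $\eta$ small enough to preserve this strict inequality. Then
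$$B'=B_0\oplus\bigoplus_i(a_i+r_iS')$$
is a model, and $\widetilde W(B'+F)\widetilde W^{-1}$ has an invariant subspace $M'$ with
$$\|P_{M'}-\widetilde P\|<2\varepsilon.\tag{3}$$

Put $L=\widetilde W^{-1}M'$. The operator $(1-P_L)B'P_L$ has finite rank. By Lemmas 2 and 3, there are $c_1,\dots,c_m\in\{0,1\}$ such that
$$\|(P_L-c_i)(x\otimes e_k)\|\longrightarrow0\tag{4}$$
for every $x$ in the $i$-th copy of $\ell^2(\mathbb Z)$. Put $E=\sum_ic_iE_i$.

If $x\in\operatorname{ran}E$, then $W^{-1}x$ lies in the sum of the copies with $c_i=1$. By (4), $\operatorname{dist}(W^{-1}x\otimes e_k,L)\to0$. Hence $\operatorname{dist}(x\otimes e_k,M')\to0$.

If $y\perp\operatorname{ran}E$, then $W^*y$ lies in the sum of the copies with $c_i=0$. By (4), $\operatorname{dist}(W^*y\otimes e_k,L^\perp)\to0$. Since $L^\perp=\widetilde W^*(M'^\perp)$, we get $\operatorname{dist}(y\otimes e_k,M'^\perp)\to0$.

Therefore, for every $g$ in the space of $G$,
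$$\|P_{M'}(g\otimes e_k)-(P_{\operatorname{ran}E}\,g)\otimes e_k\|\to0 .$$
Together with (3), this gives $\|Q\oplus Q-P_{\operatorname{ran}E}\|\le2\varepsilon$.

The idempotent $E$ is a holomorphic function of $G=R\oplus\rho(\pi T_1)$, so it is block diagonal. Its first block is $\rho(q_\sigma)$, where $\sigma=\sigma_e(T)\cap\bigcup_{c_i=1}\Delta_i$ is clopen in $\sigma_e(T)$. Since $\rho$ is isometric,
$$\|\pi(P_M)-p_\sigma\|=\|Q-\rho(p_\sigma)\|\le2\varepsilon.$$
This proves the first assertion. If $\sigma_e(T)$ is connected, each $p_\sigma$ is $0$ or $1$, so $P_M$ or $I-P_M$ has finite rank. ∎

## 5. Proof of Theorem B

Stability supplies invariant subspaces of perturbations of $T$. The next lemma lets us turn them into invariant subspaces of $T$ itself, with control of their spectra.

**Lemma 5.** *Let $Z\in B(\mathcal Z)$ and $\eta>0$. There are an open set $O\supset\sigma_{re}(Z)$ and operators $Z'\in B(\mathcal Z)$ and $C:\mathcal H\to\mathcal Z$, with $\|Z'-Z\|<\eta$ and $\|C\|<\eta$, that have the following property.*

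*Let $T'\in B(\mathcal H)$, let $M_1\subset\mathcal H$ be a subspace, and let $Y:M_1\to\mathcal Z$ be bounded. If $\{(Yh,h):h\in M_1\}$ is invariant under*
$$\begin{pmatrix}Z'&C\\0&T'\end{pmatrix},$$
*then $M_1\in\operatorname{Lat}T'$ and $\sigma_l(T'|M_1)\cap O=\emptyset$.*

*Proof.* Put $r=\eta/2$. Cover $\sigma_{re}(Z)$ by finitely many discs $\lambda_l+r\mathbb D$ centred in it, and let $O$ be their union. Since $\overline{\lambda_l}\in\sigma_{le}(Z^*)$, there are isometries $J_l:H^2(\mathbb D;\mathcal H)\to\mathcal Z$ with orthogonal ranges such that
$$\sum_l\|J_l^*(Z-\lambda_l)\|<\eta/2.$$
Let $\mathbf S$ be multiplication by the variable on $H^2(\mathbb D;\mathcal H)$, and regard $h\in\mathcal H$ as a constant function. Set
$$Z'=Z+\sum_lJ_l\big(r\mathbf SJ_l^*-J_l^*(Z-\lambda_l)\big),\qquad Ch=t\sum_lJ_lh,$$
with $t>0$ small. The norm bounds hold, and $J_l^*Z'=(\lambda_l+r\mathbf S)J_l^*$.

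For $\lambda=\lambda_l+rw$ with $|w|<1$, define $\Lambda:\mathcal Z\to\mathcal H$ by $\Lambda\xi=t^{-1}(J_l^*\xi)(w)$. Then $\Lambda(Z'-\lambda)=0$ and $\Lambda C=I$.

The invariance assumption gives $T'M_1\subset M_1$ and
$$Y(T'-\lambda)h=(Z'-\lambda)Yh+Ch\qquad(h\in M_1).$$
Applying $\Lambda$ shows that $\Lambda Y(T'-\lambda)h=h$. So $(T'-\lambda)|M_1$ is bounded below. ∎

**Proof of Theorem B.** Limits of separated subspaces are norm-stable by Lemma 1(b).

Conversely, let $M$ be norm-stable. There are only finitely many clopen subsets of $\sigma_e(T)$, so Theorem A gives $\pi(P_M)=p_\sigma$ for one of them. Put $\tau=\sigma_e(T)\setminus\sigma$.

Take an ample representation $\rho$ of $C^*(1,\pi T)$. By the Riesz decomposition, $\rho(\pi T)$ is similar to an operator $R_\tau\oplus R_\sigma$ on $\mathcal Z_\tau\oplus\mathcal Z_\sigma$, by a similarity taking $\operatorname{ran}\rho(p_\sigma)$ to $\mathcal Z_\sigma$. Since $T$ has finite indices,
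$$\sigma_{re}(R_\tau)=\tau,\qquad \sigma_{le}(R_\sigma)=\sigma.$$
A summand corresponding to the empty set is omitted. By Lemma 1(a), $0\oplus M\oplus\mathcal Z_\sigma$ is norm-stable for $R_\tau\oplus T\oplus R_\sigma$.

Fix $\varepsilon>0$. Apply Lemma 5 to $R_\tau$ to obtain $Z_1,C_1$, and to $R_\sigma^*$ to obtain $Z_2,C_2$. If $\eta$ is small enough, the operator
$$\widehat T=\begin{pmatrix}Z_1&C_1&0\\0&T&C_2^*\\0&0&Z_2^*\end{pmatrix}$$
has an invariant subspace $M'$ which is the graph of an operator
$$X:M\oplus\mathcal Z_\sigma\to\mathcal Z_\tau\oplus M^\perp,\qquad\|X\|<\varepsilon.$$
Let $M_1\subset\mathcal H$ be the graph of $X_0=P_{M^\perp}X|M$. Its distance from $M$ is less than $\varepsilon$. We show that it is a separated invariant subspace of $T$.

The subspace
$$M'\cap(\mathcal Z_\tau\oplus\mathcal H)=\{x+Xx:x\in M\}$$
is $\widehat T$-invariant and is the graph of a bounded map $M_1\to\mathcal Z_\tau$. Lemma 5 gives $M_1\in\operatorname{Lat}T$ and $\sigma_l(T|M_1)\cap\tau=\emptyset$.

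Likewise,
$$M'^\perp\cap(\mathcal H\oplus\mathcal Z_\sigma)=\{y-X^*y:y\in M^\perp\}$$
is $\widehat T^*$-invariant. It is the graph of a bounded map into $\mathcal Z_\sigma$ defined on $\{y-X_0^*y:y\in M^\perp\}=M_1^\perp$. By Lemma 5, $(T^*-\bar\lambda)|M_1^\perp$ is bounded below for $\lambda\in\sigma$. Thus $\sigma_r(T^{M_1})\cap\sigma=\emptyset$.

Finally, let $\lambda\notin\sigma_e(T)$. By regularity, $T-\lambda$ is bounded below or surjective. In the first case $\lambda\notin\sigma_l(T|M_1)$, and in the second $\lambda\notin\sigma_r(T^{M_1})$. Hence $M_1$ is separated. ∎

## 6. Proof of Theorem C

**Part 1.** We first find $T_n\to T$ whose eigenvalues lie in $\sigma_{lre}(T)\cup\Omega(T)$.

Let $\Phi_n$ be the finite set of points of $\sigma_0(T)$ at distance at least $1/n$ from $\sigma_{lre}(T)$. Let $\mathcal H_n$ be the Riesz subspace for $\sigma(T)\setminus\Phi_n$. It has finite codimension, so $T|\mathcal H_n$ has the same semi-Fredholm domain and indices as $T$. By (Ap), there is a compact $K_n$ on $\mathcal H_n$ with $\|K_n\|<2/n$ such that $T|\mathcal H_n+K_n$ is regular.

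Put $T_n=T+K_nP_{\mathcal H_n}$. An eigenvalue of $T_n$ either lies in $\Phi_n$ or is an eigenvalue of that regular operator. In the latter case it lies in $\sigma_{lre}(T)$ or is a point of positive index, as required.

Now let $M$ be finite-dimensional and norm-stable, and fix $\varepsilon>0$. Let $R=\rho(\pi T)$ with $\rho$ ample. By Lemma 1(a), $0\oplus M$ is norm-stable for $R\oplus T$. Apply Lemma 5 to $Z=R$ with $\eta$ small, obtaining $Z'$, $C$ and $O\supset\sigma_{re}(T)$. For large $n$, the operator
$$\begin{pmatrix}Z'&C\\0&T_n\end{pmatrix}$$
leaves invariant the graph of an operator on $M$ of norm at most $\varepsilon$.

By Lemma 5, $T_n$ leaves invariant the graph of some $X_n:M\to M^\perp$ with $\|X_n\|\le\varepsilon$, and the restriction has no spectrum in $O$. If $\iota:M\to\mathcal H$ is the inclusion, then
$$T_n(\iota+X_n)=(\iota+X_n)A_n,\qquad\sigma(A_n)\subset\Omega(T)\setminus O,$$
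for a bounded sequence $A_n\in B(M)$.

The set $\Omega(T)\setminus O$ is compact, because $\overline{\Omega(T)}\setminus\Omega(T)\subset\sigma_{lre}(T)\subset O$. Pass to a subsequence along which $A_n\to A$ in norm and $X_n\to X$ weakly. Then
$$T(\iota+X)=(\iota+X)A,\qquad \|X\|\le\varepsilon,\qquad\sigma(A)\subset\Omega(T).$$
The graph of $X$ belongs to $\mathcal F(T)$ and is within $\varepsilon$ of $M$.

**Part 2.** It suffices to prove that every $M\in\mathcal F(T)$ is norm-stable. A finite algebraic direct sum of finite-dimensional norm-stable subspaces is norm-stable, as one sees by approximating a basis. After decomposing $M$ and translating $T$, we may therefore assume that $A=T|M$ is nilpotent and $0\in\Omega(T)$. Put $m=\dim M$.

By the hypothesis and the punctured neighbourhood theorem, $T-\mu$ is surjective for small $\mu\neq0$. Kato's decomposition [14] then gives, up to similarity, $T=T_0\oplus J$, with $T_0$ surjective and $J$ nilpotent on $\mathbb C^n$, $n\ge0$. Since $\operatorname{ran}T$ has codimension at most one, $J$ is absent or is a single Jordan block. Write $\iota=(Y_0,Y_1)$ accordingly, and let $G$ be a right inverse of $T_0$.

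For $T'$ near $T$, we solve $T'Y'=Y'A'$ with $(A',Y')$ near $(A,\iota)$. We seek $Y'$ in the form $(Y_0+G\Xi,\,Y_1')$. The first row of the equation is
$$T'_{00}(Y_0+G\Xi)+T'_{01}Y_1'=(Y_0+G\Xi)A'.$$
It is affine in $\Xi$. At $(T',A',Y_1')=(T,A,Y_1)$ its linear part is $\Xi\mapsto\Xi-G\Xi A$, which is invertible because $A$ is nilpotent. So near this point it has a holomorphic solution $\Xi(T',A',Y_1')$, vanishing at the point. If $n=0$, we are done.

Otherwise, substitution in the second row leaves $mn$ holomorphic equations $\Psi_{T'}(A',Y_1')=0$ in $m^2+mn$ unknowns. As $T'\to T$, the maps $\Psi_{T'}$ converge uniformly near $(A,Y_1)$ to
$$\Psi(A',Y_1')=JY_1'-Y_1'A'.$$

The zero set of $\Psi$ has dimension $m^2$. Indeed, at a zero where $Y_1'$ has rank $k$, its range is the unique $k$-dimensional invariant subspace of $J$. Such $Y_1'$ depend on $km$ parameters, and for each of them the equation imposes $km$ independent affine conditions on $A'$.

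Consequently, on a generic affine subspace of dimension $mn$ through $(A,Y_1)$, that point is an isolated zero of $\Psi$. By Rouché's theorem in several variables, $\Psi_{T'}$ has zeros tending to $(A,Y_1)$ as $T'\to T$. The ranges of the corresponding operators $Y'$ are $T'$-invariant and converge to $M$. ∎

## 7. Sharpness

**Proof of Theorem D.** Sufficiency follows from Theorem A. For necessity, we construct a separated subspace of infinite dimension and codimension whenever one of the two conditions fails. It is norm-stable by Lemma 1(b).

Suppose an infinite index occurs. Passing to the adjoint if necessary, regularity gives $\lambda$ such that $T-\lambda$ is surjective with infinite-dimensional kernel. This kernel is separated and has infinite codimension.

Suppose instead that $\sigma_e(T)$ is disconnected. Choose a smooth Jordan curve $\gamma$ in its complement, with essential spectrum on both sides. Passing to the adjoint if necessary, we may assume that $T-z$ is surjective near $\gamma$. We use a right resolvent, as in Apostol and Clancey [2].

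Fix $z_0\in\gamma$ and put $\mathcal H_0=\ker(T-z_0)^\perp$. The analytic Fredholm family $(z-T)|\mathcal H_0:\mathcal H_0\to\mathcal H$ is invertible at $z_0$, hence off a discrete subset of a connected neighbourhood of $\gamma$. Move $\gamma$ slightly to avoid that subset. The inverses $r(z)$, regarded as operators on $\mathcal H$, satisfy
$$(z-T)r(z)=I,\qquad r(z)-r(w)=(w-z)r(z)r(w).$$
For $g$ holomorphic on a neighbourhood of $\gamma$ and its interior, put
$$\Phi(g)=\frac1{2\pi i}\int_\gamma g(z)r(z)\,dz.$$
The usual resolvent computation shows that $\Phi$ is multiplicative, and $T\Phi(g)=\Phi(zg)$. Thus $E=\Phi(1)$ is idempotent and $M=\operatorname{ran}E$ is invariant.

For $\lambda$ outside $\gamma$, the operator $\Phi((z-\lambda)^{-1})$ gives a left inverse of $(T-\lambda)|M$. For $\lambda$ inside $\gamma$,
$$(T-\lambda)\,\frac1{2\pi i}\int_\gamma\frac{r(z)}{z-\lambda}\,dz=E-I,$$
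so $T^M-\lambda$ is surjective. It is also surjective for $\lambda\in\gamma$. Hence $M$ is separated. Finally, $\pi(E)$ is a Riesz idempotent different from $0$ and $1$, so $M$ has infinite dimension and codimension. ∎

Three examples delimit the other statements. Let $J_2$ be the nilpotent $2\times2$ Jordan block.

1. *The closure in Theorem A is needed.* Define a compact operator $K$ on $\ell^2$ by $Ke_0=0$ and $Ke_n=4^{-n}e_n+2^{-n}e_0$ for $n\ge1$. Let $T=K\otimes I_{\ell^2}$, which has finite indices. Its Riesz subspaces $(e_0+2^{-n}e_n)\otimes\ell^2$ converge to $M=e_0\otimes\ell^2$, so $M$ is norm-stable. But $T|M=0$ and $\{0\}$ is not clopen in $\sigma_e(T)$, so $\pi(P_M)$ is not any $p_\sigma$.

2. *Regularity is needed in Theorem B.* For $T=S^*\oplus J_2$, the line $0\oplus\ker J_2$ is norm-stable by Theorem C(2). No line in $\ker T$ is separated, because $\ker T\subset\operatorname{ran}T\ne\mathcal H$. All other invariant lines lie in the first summand.

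3. *Some hypothesis is needed in Theorem C(2).* For $T=S^*\oplus0_{\mathbb C^2}$, the line $0\oplus(\ker J_2)^\perp$ belongs to $\mathcal F(T)$. It is orthogonal to every eigenvector of $S^*\oplus tJ_2$ for $t\neq0$, so it is not norm-stable.

An exact description of $\operatorname{Lat}_{ns}T$ for every operator is not obtained here. In particular, when $\sigma_e(T)$ has infinitely many components, Theorem A gives only a necessary condition.
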